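\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\dimh{{\dim_{\mathcal H}}}

\begin{document}

\title{Hausdorff dimension of \v Suni\'c groups by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Suni\'c attached a self-similar group $G_{p,f}$ to a prime $p$ and
a monic polynomial $f$ of degree $m \geq 2$ with $f(0) \neq 0$, and
proved that its closure has Hausdorff dimension $1-1/p^m$, for odd
$p$, and $1-3/2^{m+1}$, for $p=2$. We give a short proof that needs
no prior knowledge of the abelianization or of the branching
structure. A count of generators shows that a certain quotient of
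$G_{p,f}$ is the wreath product $C_p \wr C_p$ and is already visible
on level $m+1$. What remains is one index calculation over this
finite group, and this is the only step in which $p=2$ is treated
separately. The branching structure is recovered afterwards.
\end{abstract}

\maketitle


\section{Introduction}

The first Grigorchuk group~\cite{grigorchuk:burnside} acts on the
binary rooted tree, and its closure has Hausdorff dimension
$5/8$~\cite{grigorchuk:jibg}. In~\cite{sunic} \v Suni\'c placed it in
a family of groups $G_{p,f}$, indexed by a prime $p$ and a polynomial
$f$, and calculated the dimension for all $f$ of degree $m \geq 2$
(\cite[Theorem~2]{sunic}, which is Theorem~\ref{dimension} below).
The values tend to 1 as $m$ grows. They gave an explicit counterpart
to the theorem of Ab\'ert and Vir\'ag~\cite{abert-v} that three
random $p$-adic automorphisms almost surely generate a group whose
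closure has dimension 1.

The original proof goes through the structure of $G=G_{p,f}$. The
abelianization is found by induction on word length. A chain of
semidirect decompositions then gives a branching subgroup and its
indices, separately for odd and even $p$. Finally, the branching
subgroup is shown to contain a level stabilizer, which for $p=2$
takes a parity analysis of products of conjugates of commutators. The
case $p=2$ also follows from Siegenthaler's formula for spinal groups
on the binary tree~\cite{siegenthaler}. That formula rests on the
orders of two families of quotients, bounded from below by means of
characters built from the linear relations among the defining
functionals. Spinal groups for odd $p$ were treated by
Fern\'andez-Alcober and Zugadi-Reizabal~\cite{fernandez-z:spinal},
again through semidirect decompositions. (These two works also cover
groups that are not self-similar, which we do not consider.)

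The purpose of this note is to replace these arguments by a count,
which is the same for all primes. Let $N$ be the normal closure of
$m-1$ suitably chosen generators of $G$. It is visible from the
definition that $G/N$ is a quotient of $C_p \wr C_p$, so that
$[G:N] \leq p^{p+1}$. On the other hand, $G$ induces every $p$-adic
automorphism on the first $m+1$ levels (Lemma~\ref{top}). On these
levels the first level stabilizer therefore maps onto
$(\Z/p\Z)^{pm}$, while the image of $N$ has only $p(m-1)$ generators.
This gives the opposite inequality. At one stroke, we learn that
$G/N = C_p \wr C_p$ and that $N$ contains the stabilizer of level
$m+1$ (Lemma~\ref{count}). The dimension is then read off from one
subgroup of $(C_p \wr C_p)^p$, which depends on neither $f$ nor $m$
(Lemma~\ref{index}). The only result we quote in the proof is the
general dimension formula~\eqref{formula}.

Several ingredients are borrowed. The subgroups $N$, $\langle a,d
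\rangle$ and $C$ below, the commutator in Lemma~\ref{index} and the
fullness of the top levels all occur in~\cite{sunic}. For $p=2$, the
index of $N$ in the congruence quotients is found in~\cite{siegenthaler}
by the characters mentioned above. The recursion~\eqref{recursion} is
a level by level form of \cite[Proposition~6]{sunic}. Its terms $t_n$
are, up to a shift, the numbers $r_n$ of
Fari\~na-Asategui~\cite{farina}, and their differences form the series
of obstructions of Petschick and Rajeev~\cite{petschick-r}. Proving
that a subgroup contains a level stabilizer by matching two indices is
a familiar device (see~\cite[Theorem~2.1]{fernandez-z:ggs}). Our
contribution is the count in Lemma~\ref{count}, together with the
observation that it makes the structure theory unnecessary.

In the last section, which is not needed for the dimension, we show
that the branching theorem~\cite[Theorem~1]{sunic} follows from the
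same lemmas (Theorem~\ref{branch}).


\section{Self-similar groups}

Fix a prime $p$. Let $X=\{0,\dots,p-1\}$, identified with $\Z/p\Z$,
and let $X^*$ be the rooted tree of words over $X$. Automorphisms act
on the left, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The section $g_u$
of $g$ at the vertex $u$ is defined by $g(uw)=g(u)g_u(w)$. We call $g$
$p$-adic if each $g_u$ acts on $X$ as a translation $x \mapsto
x+\lambda_u(g)$, and we call $\lambda_u(g) \in \Z/p\Z$ the activity of
$g$ at $u$. Let $\A$ be the group of $p$-adic automorphisms. For $G
\leq \A$, the stabilizer of level $n$ in $G$ is denoted by $G_n$.
Activities may be prescribed arbitrarily, and $\A_n$ consists of the
elements with no activity on levels $0,\dots,n-1$. Hence
\[ \log_p [\A:\A_n] = \frac{p^n-1}{p-1}. \]

We identify $g \in \A_1$ with the tuple $(g_0,\dots,g_{p-1})$. For $M
\leq \A$, the direct product $M^X$ of $p$ copies of $M$ is thus a
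subgroup of $\A_1$. The automorphism $a$ given by $a(xw)=(x+1)w$ has
order $p$, and conjugation by $a$ is the cyclic shift
\[ (g_0,g_1,\dots,g_{p-1})^a = (g_1,\dots,g_{p-1},g_0). \]

Since $\lambda_u(gh)=\lambda_{h(u)}(g)+\lambda_u(h)$, the sum of the
activities on a fixed level is additive. Listing these sums for the
levels $0,\dots,n-1$ gives a surjective homomorphism
\begin{equation}\label{sigma}
 \sigma_n: \A \to (\Z/p\Z)^n, \qquad\text{with } \sigma_n(\A_n)=0.
\end{equation}

Hausdorff dimension is taken with respect to the metric in which the
distance from $g$ to $h$ is $\inf\{1/[\A:\A_n] \mid g^{-1}h \in
\A_n\}$. By the theorem of Abercrombie~\cite{abercrombie} and Barnea
and Shalev~\cite[Theorem~2.4]{barnea-s}, the closure of any $G \leq
\A$ satisfies
\begin{equation}\label{formula}
 \dimh(\overline{G}) =
 \liminf_{n \to \infty} \frac{\log_p [G:G_n]}{\log_p [\A:\A_n]}.
\end{equation}


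\section{Examples}

Let $f=x^m+\alpha_{m-1}x^{m-1}+\dots+\alpha_0$ be a polynomial over
$\Z/p\Z$ with $m \geq 2$ and $\alpha_0 \neq 0$. Let $B \cong
(\Z/p\Z)^m$ be written multiplicatively, with basis
$d_0,\dots,d_{m-1}$, and put
\[ d_m = d_0^{-\alpha_0}d_1^{-\alpha_1} \cdots d_{m-1}^{-\alpha_{m-1}}. \]
Define an automorphism $\rho$ of $B$ by $\rho(d_j)=d_{j+1}$, and a
homomorphism $\omega:B \to \langle a \rangle$ by
$\omega(d_0)=\dots=\omega(d_{m-2})=1$ and $\omega(d_{m-1})=a$. The
recursion $b=(\omega(b),1,\dots,1,\rho(b))$ defines an action of $B$
on $X^*$. On the basis it reads
\begin{equation}\label{generators}
\begin{aligned}
 d_j     &= (1,1,\dots,1,d_{j+1}), \qquad 0 \leq j \leq m-2, \\
 d_{m-1} &= (a,1,\dots,1,d_m).
\end{aligned}
\end{equation}

\begin{definition}[\cite{sunic}]
The group $G_{p,f}$ is the subgroup $\langle a,d_0,\dots,d_{m-1}
\rangle$ of $\A$.
\end{definition}

\begin{example}
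For $p=2$ and $f=x^2+x+1$ we get $d_0=(1,d_1)$ and $d_1=(a,d_0d_1)$.
This is the first Grigorchuk group.
\end{example}


\section{Elementary properties}

For the rest of the text $G=G_{p,f}$. We set
\[ d = d_0^{-\alpha_0}, \qquad c = (a,1,\dots,1,d). \]
Let $C \leq G^X$ be generated by the $p$ cyclic shifts of $c$, and let
$N$ be the normal closure of $d_1,\dots,d_{m-1}$ in $G$. Since
$\alpha_0 \neq 0$, we have $\langle d \rangle = \langle d_0 \rangle$,
and so $G/N$ is generated by the images of $a$ and $d$.

\begin{proposition}\label{elementary}
The stabilizer $G_1$ has index $p$ in $G$, is contained in $G^X$, and
projects onto $G$ in each coordinate. Moreover, $G_1 = CN^X$.
\end{proposition}
\begin{proof}
The shifts of $d_0,\dots,d_{m-1}$ generate a normal subgroup of $G$
that has index at most $p$ and fixes the first level. As $a \notin
G_1$, this subgroup is $G_1$ and the index is $p$.
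By~\eqref{generators}, $G_1 \leq G^X$. In each coordinate these shifts
display the elements $a,d_1,\dots,d_m$, which generate $G$.

Conjugating $d_{j-1}=(1,\dots,1,d_j)$, $1 \leq j \leq m-1$, by the
elements of $G_1$, we therefore obtain $1 \times \dots \times 1 \times
N \leq G_1$. Shifting gives $N^X \leq G_1$. Modulo $N^X$, the elements
$d_0,\dots,d_{m-2}$ are trivial and $d_{m-1}$ is equal to $c$. Hence
$G_1=CN^X$.
\end{proof}


\section{Hausdorff dimension}

Put $t=p$, if $p$ is odd, and $t=3$, if $p=2$.

\begin{theorem}[\v Suni\'c]\label{dimension}
Let $G=G_{p,f}$, where $f$ has degree $m \geq 2$. For $n \geq m+1$,
\begin{equation}\label{orders}
 \log_p [G:G_n] = \frac{p^n-1}{p-1} - t \, \frac{p^{n-m-1}-1}{p-1}.
\end{equation}
Consequently,
\[
 \dimh(\overline{G}) = 1 - \frac{t}{p^{m+1}} =
 \begin{cases}
  1 - 1/p^m,     & p \text{ odd}, \\
  1 - 3/2^{m+1}, & p=2,
 \end{cases}
\]
which tends to $1$ as $m \to \infty$.
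\end{theorem}

Write $[G:G_n]=p^{\ell_n}$ and $[G^X:G_1(G_n)^X]=p^{t_n}$. Since
$G_{n+1}=G_1 \cap (G_n)^X$, the group $G_1/G_{n+1}$ embeds in
$(G/G_n)^X$ with index $p^{t_n}$. Therefore
\begin{equation}\label{recursion}
 \ell_0=0, \qquad \ell_{n+1} = p\,\ell_n + 1 - t_n.
\end{equation}
The three lemmas that follow show that $t_n=0$ for $n \leq m$ and
$t_n=t$ for $n>m$.

\begin{lemma}\label{top}
We have $t_n=0$ for $n \leq m$, and $G\A_{m+1}=\A$.
\end{lemma}
\begin{proof}
By~\eqref{generators}, $d_{m-1} \in G_1$, $d_{m-2} \in G_2$, and so
on, down to $d_0 \in G_m$. Thus, for $n \leq m$, the element $d$ is
trivial in $G/NG_n$, and this group is generated by $a$. The image of
$c$ in $(G/NG_n)^X$ is $(a,1,\dots,1)$, and its shifts generate
$(G/NG_n)^X$. As $G_1=CN^X$, this says that $t_n=0$.
Now~\eqref{recursion} gives $\ell_{m+1}=1+p+\dots+p^m = \log_p
[\A:\A_{m+1}]$.
\end{proof}

\begin{lemma}\label{count}
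The subgroup $N$ contains $G_{m+1}$, and $G/N \cong C_p \wr C_p$,
with $a$ generating the top group and $d$ generating one factor of the
base.
\end{lemma}
\begin{proof}
Since $m \geq 2$, the element $d$ has only one nontrivial coordinate,
so it commutes with its shifts. Also $a^p=d^p=1$. Thus $\langle a,d
\rangle$, and with it $G/N$, is a quotient of $C_p \wr C_p$, a group
of order $p^{p+1}$. Both claims will follow once we show that
$[G:NG_{m+1}] \geq p^{p+1}$.

Apply $\sigma_m$ from~\eqref{sigma} in each coordinate. This gives a
surjective homomorphism $\tau:\A_1 \to (\Z/p\Z)^{pm}$ that kills
$\A_{m+1}$. By Lemma~\ref{top}, $G_1\A_{m+1}=\A_1$, so $\tau$ is
still surjective on $G_1$. Since $G=\langle a \rangle G_1$, the group
$N$ is generated by the $G_1$-conjugates of the $p(m-1)$ elements
\[ d_j^{a^i}, \qquad 1 \leq j \leq m-1, \quad 0 \leq i \leq p-1. \]
The target of $\tau$ is abelian, so $\tau(NG_{m+1})=\tau(N)$ is
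generated by $p(m-1)$ elements. Hence
\[
 [G:NG_{m+1}] \geq p \, [\tau(G_1):\tau(N)]
 \geq p \cdot p^{pm-p(m-1)} = p^{p+1}. \qedhere
\]
\end{proof}

\begin{lemma}\label{index}
We have $[G^X:G_1]=p^t$.
\end{lemma}
\begin{proof}
Let $D=G/N \cong C_p \wr C_p$. Since $G_1=CN^X$, we need the index in
$D^X$ of the image $\hat{C}$ of $C$. We keep the letters $a$, $d$ and
$c$ for the images of these elements.

Let $p=2$. Then $D$ has order 8 and $ad$ has order 4. The group
$\hat{C}$ is generated by the involutions $(a,d)$ and $(d,a)$, whose
product has order 4. So $\hat{C}$ is dihedral of order 8, and its
index is $64/8=2^3$.

Let $p \geq 3$. Then $(1,\dots,1,d,a)$ and $(a,1,\dots,1,d)$ overlap
only in the last coordinate, and their commutator is
$(1,\dots,1,[a,d])$. Conjugating it within $\hat{C}$, which projects
onto $D$, and shifting, we see that $\hat{C}$ contains $(D')^X$. Now
$D/D' \cong C_p \times C_p$ has basis $a,d$. In $(D/D')^X$, which has
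order $p^{2p}$, the $p$ shifts of $c$ are independent, because each
carries $a$ in a different coordinate. So the index is
$p^{2p}/p^p=p^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Lemma~\ref{top} gives~\eqref{orders} for $n=m+1$. For $n \geq m+1$ we
have $(G_n)^X \leq N^X \leq G_1$, by Lemma~\ref{count} and
Proposition~\ref{elementary}, and so $t_n=t$, by Lemma~\ref{index}.
Thus $\ell_{n+1}=p\,\ell_n+1-t$, and~\eqref{orders} follows by
induction. Substitution in~\eqref{formula} gives the dimension.
\end{proof}

For the first Grigorchuk group, \eqref{orders} is the familiar formula
$\log_2[G:G_n]=5 \cdot 2^{n-3}+2$. Note also that the proof never uses
that $p$ is prime. It applies as written to any integer $p \geq 3$,
provided $\alpha_0$ is a unit in $\Z/p\Z$, and gives dimension
$1-1/p^m$ in the iterated wreath product of cyclic groups of order
$p$.


\section{Branching property}

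Recall that a group $G$ is regular branch over a normal subgroup $K$
of finite index if $G$ is transitive on every level and $K^X \leq K$.
Our groups are transitive on every level, by induction, since $a$ is
transitive on $X$ and $G_1$ projects onto $G$ in each coordinate. The
inclusion $(G_{m+1})^X \leq G_1$ obtained above says precisely that
$G$ is regular branch over $G_{m+1}$. The branching subgroups found
in~\cite{sunic} are also within easy reach. Let $B_1=\langle
d_1,\dots,d_{m-1} \rangle$ and
\[
 K = \begin{cases}
      G', & p \text{ odd}, \\
      \langle [a,b] \mid b \in B_1 \rangle^G, & p=2.
     \end{cases}
\]

\begin{theorem}[\v Suni\'c]\label{branch}
The group $G$ is regular branch over $K$, and $G_{m+1} \leq K$.

(a) If $p$ is odd, then $[G:K]=p^{m+1}$ and $[K:K^X]=p^{m(p-1)}$.

(b) If $p=2$, then $[G:K]=2^{m+2}$ and $[K:K^X]=2^m$.
\end{theorem}
\begin{proof}
The group $G$ has $m+1$ generators of order $p$ and, by
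Lemma~\ref{top}, $\sigma_{m+1}$ maps it onto $(\Z/p\Z)^{m+1}$. So $G'$
is the kernel of $\sigma_{m+1}$ on $G$, has index $p^{m+1}$, and
contains $G_{m+1}$.

For $p=2$, the subgroup $B_1$ is central modulo $K$, whence $[G:K]
\leq |\langle a,d \rangle| \, |B_1| \leq 2^{m+2}$. On the other hand,
$K \leq G' \cap N$, and $G' \cap N$ is a proper subgroup of $G'$
because $G/N$ is not abelian. Thus $K=G' \cap N$ has index $2^{m+2}$,
and it contains $G_{m+1}$ by Lemma~\ref{count}.

Let $b$ run over $B$, if $p$ is odd, and over $\langle
d_0,\dots,d_{m-2} \rangle$, if $p=2$. Then
\[ [d_{m-1}^a,b] = (1,\dots,1,[a,\rho(b)]). \]
These commutators lie in $K$ (for $p=2$, because $d_{m-1}$ is central
modulo $K$), and their last coordinates generate $K$ as a normal
subgroup. Conjugating by $G_1$ and shifting, we get $K^X \leq K$.
Finally, by Lemma~\ref{index},
\[
 [K:K^X] = \frac{[G^X:K^X]}{[G^X:G_1]\,[G_1:K]} = p^{1-t}\,[G:K]^{p-1},
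\]
which gives the stated values.
\end{proof}


\end{document}
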